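\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Sextics on real cubic surfaces]
{A lattice proof of the classification of sextics on real cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhalkin found the 376 topological types of pairs formed by a nonsingular
real cubic surface and a nonsingular quadric section of it.
We give a new proof of the whole classification.
On connected cubics, a single gluing of two lattices replaces the
case-by-case constructions.
Milgram's formula for the same lattices gives the restrictions.
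\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be a nonsingular real cubic surface in projective 3-space, and let
$A$ be the curve cut on it transversally by a nonsingular real quadric $g=0$.
We write $\C B$, $\C A$ for the sets of complex points and $\R B$, $\R A$ for
the sets of real points.
The surface $\R B$ is homeomorphic to $\R P^2\sqcup S^2$ or to
$\R P^2\#nT^2$ with $0\le n\le3$.
The curve $\R A$ is the common boundary of the two \emph{halves}
$$B_\pm=\{x\in\R B\mid \pm g(x)\ge0\}.$$
The curve $\C A$ has degree 6 and genus 4, so the number $s$ of components
of $\R A$ is at most 5 by Harnack's inequality.
The \emph{arrangement} of $A$ is the homeomorphism type of $(\R B,\R A)$.

The arrangements were classified by Mikhalkin \cite{M}; Theorems 1--5 below
are his.
His restrictions use the congruences of Rokhlin and of
Kharlamov--Gudkov--Krakhnov, several refinements of them, and a complex
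orientation formula.
His constructions extract about fifty extremal arrangements, one at a time,
from Polotovskii's catalog of positions of a conic and a quartic.
Five more arrangements need other means, among them Gudkov's sextic and
Itenberg's theorem on contracting ovals.

The proof given here uses none of these results.
The double covering of $B$ branched along $A$ is a K3 surface with two real
structures.
They split the anti-invariant homology of the covering, up to finite index,
into two lattices $T_+$ and $T_-$.
When $\R B$ is connected, we read the arrangement from these lattices and the
way they are glued (Lemma \ref{read}).
Conversely, one gluing scheme produces every nonempty arrangement
(Lemma \ref{glue}).
The scheme has free parameters unless $n=3$ and the main components of the
two halves share just one circle.
In that case it reduces to one congruence, which accounts for 20 of the 23
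exceptions in Theorems 3--5.
The deep results we quote are the standard theorems on K3 surfaces and
lattices, which also underlie Itenberg's theorem.
Our curves on connected cubics come from the period map, so we obtain no
equations for them.

The method of periods in real geometry is due to Kharlamov \cite{Kh} and
Nikulin \cite{N1}.
The closest earlier work along these lines is by Nikulin and Saito
\cite{NS}, who reduce the study of real curves in $|-2K|$ to lattices and
work out the plane, the quadrics and Hirzebruch surfaces, and by Finashin and
Kharlamov \cite{FK}, who glue eigenlattices to classify apparent contours of
cubics.
The double covering already appears in \cite{M}, where it bounds the number
of non-disk components of a half.
The map in Lemma \ref{memb} is the familiar inverse of the Viro homomorphism
(cf.\ \cite{DK}).
The two perturbations in Section \ref{con1} are adapted from \cite{M}.

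\section{Cubic surfaces of positive Euler characteristic}

\subsection{Notations}
We use Viro's codes for ovals in $\R P^2$.
Thus $\la\alpha\ra$ denotes $\alpha$ ovals lying outside each other, and
$1\la X\ra$ denotes an oval surrounding the arrangement $X$.
The same codes are used on $S^2$ after removing a point.
Throughout, $\alpha$ and $\beta$ are nonnegative integers.

\subsection{Classification}
\begin{thm}
On cubics with $\R B\approx\R P^2\sqcup S^2$ exactly the following 31
arrangements occur:
\begin{itemize}
\item[a)] $\la\alpha\sqcup1\la1\ra\ra_{\R P^2}\sqcup\la\emptyset\ra_{S^2}$,
where $\alpha\le3$;
\item[b)] $\la1\la\alpha\ra\ra_{\R P^2}\sqcup\la\emptyset\ra_{S^2}$,
where $2\le\alpha\le4$;
\item[c)] $\la\alpha\ra_{\R P^2}\sqcup\la\beta\ra_{S^2}$,
where $\alpha+\beta\le5$;
\item[d)] $\la1\la1\la1\ra\ra\ra_{\R P^2}\sqcup\la\emptyset\ra_{S^2}$;
\item[e)] $\la1\la1\ra\ra_{\R P^2}\sqcup\la1\ra_{S^2}$;
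\item[f)] $\la\emptyset\ra_{\R P^2}\sqcup\la1\sqcup1\la1\ra\ra_{S^2}$.
\end{itemize}
\end{thm}

\begin{thm}
On cubics with $\R B\approx\R P^2$ exactly 17 arrangements occur:
$\la\emptyset\ra$, $\la1\la1\la1\ra\ra\ra$, and
$\la\alpha\sqcup1\la\beta\ra\ra$ with $\alpha+\beta\le4$.
\end{thm}

\section{Cubic surfaces of negative Euler characteristic}

\subsection{Notations}
Let $\R B\approx\R P^2\#nT^2$.
As in \cite{M}, the code of an arrangement is $\la B_+,B_-\ra$.
In a code, an integer stands for that many disks and $F_m$ is the closed
surface $F$ with $m$ holes.
The surfaces $jT^2$ and $k\R P^2$ are connected sums, and $0T^2=S^2$.

Call a nonempty arrangement \emph{standard} if each half has at most one
component other than a disk.
This component, or any one disk if there is none, is the \emph{main}
component of the half.
Every other disk fills a hole in the main component of the opposite half.
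The two main components share $\gamma\ge1$ circles.
So the code is
\begin{equation}\label{code}
\la\alpha\sqcup F_{\beta+\gamma},\ \beta\sqcup G_{\alpha+\gamma}\ra,
\qquad s=\alpha+\beta+\gamma,
\end{equation}
and $\chi(F)+\chi(G)-2\gamma=1-2n$.
For one of the two signs of $g$ the number $\chi(F)$ is even, and then
$$F=jT^2\ \text{ or }\ 2j\R P^2,\qquad G=k\R P^2,\qquad
k=2n+3-2j-2\gamma\ge1.$$
Such a code is \emph{admissible} if $\alpha+\beta+\gamma\le5$.
It determines the arrangement, since each boundary circle of a connected
non-orientable surface can be reversed independently by a homeomorphism.

There are also two \emph{special} arrangements,
$$\la1\sqcup nT^2_2,\ S^2_2\sqcup\R P^2_1\ra\qquad\text{and}\qquad
\la(n-1)T^2_3,\ S^2_2\sqcup\R P^2_1\ra.$$
In the second one the annulus is attached so that its union with $B_+$ is
non-orientable.
Equivalently, the cores of the annulus and of the M\"obius band together are
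dual to $w_1(\R B)$.

These notions make sense for $n=0$ too.
Theorem 2 lists the empty arrangement, the first special one, and all
admissible codes.

\subsection{Classification}
We describe the lists of \cite{M} by their exceptions.

\begin{thm}
For $n=3$ exactly 157 arrangements occur: the empty one, the two special
ones, and all admissible codes except the following 22, which have
$\gamma=1$.
$$\begin{array}{c|l}
F&(\alpha,\beta)\\ \hline
S^2&(0,3),\ (1,2),\ (0,4),\ (1,3),\ (2,2),\ (4,0)\\
T^2&(1,3),\ (3,1)\\
2T^2&(0,4),\ (2,2),\ (4,0)\\
3T^2&(1,2),\ (2,1),\ (1,3),\ (2,2),\ (3,1),\ (1,1),\ (4,0)\\
2\R P^2&(2,2)\\
6\R P^2&(2,1),\ (2,2),\ (3,1)
\end{array}$$
\end{thm}

\begin{thm}
For $n=2$ exactly 113 arrangements occur: the empty one, the two special
ones, and all admissible codes except $\la4\sqcup2T^2_1,\R P^2_5\ra$.
\end{thm}

\begin{thm}
For $n=1$ exactly 58 arrangements occur: the empty one, the two special
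ones, and all admissible codes.
\end{thm}

\section{Auxiliary lemmas}

\subsection{Quoted results}
For an even lattice $M$, the group $\disc M=M^*/M$ carries a quadratic form
$q$ with values in $\Q/2\Z$ and a bilinear form $b$ with values in $\Q/\Z$.
By a \emph{form} we mean a nondegenerate finite quadratic form of this kind.
Its Brown invariant $\Br\in\Z/8$ is additive.
Congruences are modulo 8 unless stated otherwise.
A lattice of signature $(1,N-1)$ is \emph{hyperbolic}.
We write $U$ for the even unimodular hyperbolic plane and $M(2)$ for $M$ with
all products doubled.

\begin{itemize}
\item[(L1)] \cite[\S\S1.3--1.5]{N1}
Milgram's formula: $\Br\disc M$ is congruent to the signature of $M$.
Even overlattices of $M$ correspond to subgroups $I\subset\disc M$ with
$q|_I=0$, and have discriminant form $I^\perp/I$.
Overlattices of $M_1\oplus M_2$ in which both summands are primitive
correspond to graphs of anti-isometries between subgroups of $\disc M_1$ and
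$\disc M_2$. We call this \emph{gluing} along these subgroups.

\item[(L2)] \cite[\S\S1.8, 3.6]{N1}
A form on $(\Z/2)^m$ is called \emph{elementary} of dimension $m$.
It is \emph{even} if $q$ is integral and \emph{odd} otherwise.
The odd forms are the sums of $m\ge1$ forms $\la\pm\frac12\ra$, and
$\Br\la\pm\frac12\ra=\pm1$.
An even form has even dimension and is determined by $m$ and by
$\Br\in\{0,4\}$; both values occur if $m>0$.

\item[(L3)] \cite[Theorem 1.10.1]{N1}
Let $D$ be a form on a 2-group whose minimal number of generators is $\ell$.
Let $N\ge\ell$ and $\Br D\equiv2-N$.
If $N>\ell$, or if $D$ has an orthogonal summand of order 2, then $D$ is the
discriminant form of an even hyperbolic lattice of rank $N$.
\end{itemize}

Let $Y$ be a K3 surface and $L=H_2(Y;\Z)=H^2(Y;\Z)$.
This is the even unimodular lattice of signature $(3,19)$.
For an involution $\sigma$ of $Y$, let $L^\sigma$ and $L_\sigma$ be the
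invariant and anti-invariant lattices.
Their discriminant forms are elementary and anti-isometric, and
$2(L^\sigma)^*=(1+\sigma)L$, $2L_\sigma^*=(1-\sigma)L$.
Put $r=\rk L^\sigma$ and $a=\dim\disc L^\sigma$.
Put $\delta=0$ if $\disc L^\sigma$ is even, that is, if $x\cdot\sigma x$ is
even for all $x\in L$. Otherwise put $\delta=1$.

\begin{itemize}
\item[(K1)] \cite[Theorem 3.10.6]{N1}, \cite[Theorem 4.2.2]{N2}
Let $\sigma$ be antiholomorphic, or holomorphic and non-symplectic.
Then $L^\sigma$ is hyperbolic.
The fixed set is empty if $(r,a,\delta)=(10,10,0)$ and consists of two tori
if $(r,a,\delta)=(10,8,0)$.
Otherwise it consists of an orientable surface of genus $(22-r-a)/2$ and
$(r-a)/2$ spheres.

\item[(K2)] \cite[Chapters 7, 8]{H}
Every $\omega\in L\otimes\C$ with $\omega^2=0$ and $\omega\cdot\bar\omega>0$
is the period of a marked K3 surface.
If $h\in L\cap\omega^\perp$ has positive square and is orthogonal to no
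$(-2)$-vector of $L\cap\omega^\perp$, the marking can be chosen to make $h$
ample.
A Hodge isometry of K3 surfaces taking an ample class to an ample class is
induced by a unique isomorphism.
\end{itemize}

We also need two classical facts.

\begin{itemize}
\item[(R1)] \cite[Chapter VI]{S}
A cubic with $\R B\approx\R P^2\#nT^2$ is the plane blown up at $2n$ real
points and $3-n$ pairs of conjugate points.
A cubic with disconnected real part contains three coplanar real lines.

\item[(R2)] \cite[\S\S3--4]{GH}
For a real curve of genus 4 with $s\ge1$ real components, the operator
$1+\mathrm{conj}$ on first homology modulo 2 has rank $5-s$.
\end{itemize}

\subsection{From curves to lattices}
Let $\pi\colon Y\to\C B$ be the double covering $w^2=g$.
It is a K3 surface, and its deck involution $\tau$ is non-symplectic.
Let $c_+$ conjugate all coordinates, and let $c_-=\tau c_+$.
The fixed set $Y_\pm$ of $c_\pm$ covers $B_\pm$ twice, with a fold along
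$\R A$.
Let $(r_\pm,a_\pm,\delta_\pm)$ be the invariants of $c_\pm$.

The fixed curve $\C A$ of $\tau$ has class $h=\pi^*(-K_B)$.
By (K1), $\tau$ has $r=a=7$.
Comparing determinants shows that $S=L^\tau$ equals $\pi^*H_2(\C B)$.
Thus $S$ has an orthogonal basis $e_0,\dots,e_6$ with squares
$2,-2,\dots,-2$, and $S^*=\frac12S$.
The lattice $T=L_\tau$ has signature $(2,13)$, and $\disc T$ has dimension 7
and Brown invariant 5.

\begin{lemma}\label{memb}
Let $\sigma$ be one of $\tau,c_+,c_-$, with fixed surface $Z\ne\emptyset$.
There is an isomorphism
$\psi\colon H_1(Z;\Z/2)\to L_\sigma/2L_\sigma^*$ commuting with these
involutions.
If $\sigma=c_\pm$ and $X\subset Y$ is a nonsingular $\sigma$-invariant
complex curve, then $X\cdot L_\sigma\subset2\Z$ if and only if $X\cap Z$ is
zero in $H_1(Z;\Z/2)$.
\end{lemma}

\begin{proof}
A 1-cycle $\lambda$ in $Z$ bounds a chain $W$ in $Y$.
Put $\psi(\lambda)=W-\sigma W$.
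This is well defined modulo $(1-\sigma)L=2L_\sigma^*$.
It vanishes if $\lambda$ bounds in $Z$ or is divisible by 2, and it commutes
with the involutions.

Take transversal loops $\lambda,\lambda'$ and generic membranes $W,W'$
leaving $Z$ along normal vector fields.
The cycles $W-\sigma W$ and $W'-\sigma W'$ meet transversally at each point
of $\lambda\cap\lambda'$.
Their other common points lie off $Z$ and are paired by $\sigma$.
So $\psi$ preserves intersection numbers modulo 2, and is therefore
injective.
Both spaces have dimension $22-r-a$ by (K1), so $\psi$ is bijective.

The same count gives
$X\cdot\psi(\lambda)\equiv(X\cap Z)\cdot\lambda\pmod2$.
As $[X]\in L_\sigma$ has even products with $2L_\sigma^*$, the last
assertion follows.
\end{proof}

\begin{lemma}\label{orient}
For every $x\in L$ we have $h\cdot x\equiv x\cdot\tau x\pmod2$.
Suppose $\R A\ne\emptyset$.
If $B_+$ is orientable, then $h\cdot L_{c_+}\subset2\Z$.
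The converse holds if $\R B$ is connected.
\end{lemma}

\begin{proof}
Let $z=\pi_*x$. Then $\pi^*z=x+\tau x$, so $z^2=x^2+x\cdot\tau x$.
Also $h\cdot x=-K_B\cdot z\equiv z^2\pmod 2$.

The curve $\R A\subset Y_+$ is the zero set of the real section $w$ of
$\pi^*(-K_B)$. Hence it is dual to $\pi^*w_1(\R B)$.
By Lemma \ref{memb}, $h\cdot L_{c_+}\subset2\Z$ if and only if this class
vanishes on $Y_+$. It does so if $B_+$ is orientable.
If $\R B$ is connected, every component of $B_+$ has boundary, and a loop in
$B_+$ based at a boundary point lifts to a loop in $Y_+$.
This gives the converse.
\end{proof}

Now let $\R B\approx\R P^2\#nT^2$ and put $d=3-n$.
By (R1), the basis of $S$ can be chosen so that both $c_\pm$ act on $S$ as
\begin{equation}\label{theta}
\theta=-(e_1\,e_2)\cdots(e_{2d-1}\,e_{2d}),
\end{equation}
the negative of a product of $d$ transpositions.
The lattice $S^\theta\cong\la-4\ra^d$ is spanned by the vectors
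$e_{2i-1}-e_{2i}$.
Put $T_\pm=T\cap L^{c_\pm}$. These are the two eigenlattices of $c_+$ on
$T$, and they are hyperbolic.
The lattice $T$ is glued from them along subgroups
$P_\pm\subset\disc T_\pm$.
Both are isomorphic to $P=T/(T_+\oplus T_-)$, which is killed by 2.

\begin{lemma}\label{read}
Let $\R B$ be connected. In {\rm(b)--(d)} assume $\R A\ne\emptyset$, and put
$\rho=5-s$.
\begin{itemize}
\item[(a)] The lattice $L^{c_\pm}$ is glued from $S^\theta$ and $T_\pm$ along
$\frac12S^\theta/S^\theta$.
Hence $\rk T_\pm=r_\pm-d$ and $|\disc T_\pm|=2^{a_\pm}$.
\item[(b)] The bilinear form on $P_+$ has rank $\rho$.
\item[(c)] The half $B_+$ is orientable if and only if $q$ is integral on
$P_-^\perp\subset\disc T_-$.
\item[(d)] For a standard arrangement \eqref{code}, with either sign of $g$,
\begin{align*}
a_+&=5+\chi(F)+\rho,& r_+&=a_++2\alpha,\\
a_-&=5+\chi(G)+\rho,& r_-&=a_-+2\beta.
\end{align*}
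\end{itemize}
\end{lemma}

\begin{proof}
(a) The projection of $L^{c_\pm}$ to $S^*$ lies in $\frac12S^\theta$ and
contains $(1+\theta)S^*=\frac12S^\theta$.
So $S^\theta\oplus T_\pm$ has index $2^d$ in $L^{c_\pm}$, while
$|\disc S^\theta|=4^d$.

(b) By (R2) and Lemma \ref{memb} for $\tau$, the number $\rho$ is the rank of
$1+c_+$ on $T/2T^*$.
For $y\in T$ we have $(1+c_+)y=2y_+$, where $y_+$ is the projection of $y$
to $T_+^*$.
This lies in $2T^*$ exactly when the class of $y_+$ in $P_+$ is orthogonal
to $P_+$.

(c) If $x\in L$ projects to $y\in T^*$, then $x\cdot\tau x=x^2-2y^2$.
By Lemma \ref{orient}, $B_+$ is orientable if and only if $y^2\in\Z$ for all
$x\in L_{c_+}$.
Every $c_+$-anti-invariant $y\in T^*$ arises from such an $x$.
Indeed, its class is invariant, so the matching class in $\disc S$ is half
the sum of a set of basis vectors preserved by $-\theta$.
Adding this half-sum to $y$ gives $x$.
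Finally, the anti-invariant vectors of $T^*$ are the vectors of $T_-^*$ with
class in $P_-^\perp$.

(d) The surface $Y_+$ consists of $\alpha$ spheres and a surface of genus
$1-\chi(F)+\beta+\gamma$. Apply (K1), and argue likewise for $Y_-$.
\end{proof}

\subsection{From lattices to curves}
A \emph{block} is a form of order 4 with a marked element $x$ of order 2
such that $q(x)\in\Z$. Then $x^\perp=\{0,x\}$.

Let $\Lambda_N$ be the lattice of vectors in $\la-1\ra^N$ with even
coordinate sum.
For $m\in\Z/8$ put $\Delta(m)=\disc\Lambda_N$, where $N\ge1$ and
$N\equiv-m$, and mark $x=(1,0,\dots,0)$.
This block has $\Br=m$ and $q(x)=1$.
It is cyclic for odd $m$, elementary and odd for $m=\pm2$, and elementary and
even for $m=0,4$.
For example, $\disc\la\pm4\ra=\Delta(\pm1)$.
Since $\Lambda_N\oplus\Lambda_{N'}$ has index 2 in $\Lambda_{N+N'}$, gluing
$\Delta(m)$ to $\Delta(m')$ along the marked elements gives $\Delta(m+m')$.

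We also use the block $\Delta_*=\la\frac12\ra\oplus\la-\frac12\ra$, marked by
the sum of its generators. It has $\Br=0$.
A \emph{pair of blocks} is either $(\Delta_*,\Delta_*)$ or
$(\Delta(m),\Delta(m'))$ with $m\equiv m'\pmod2$.

\begin{lemma}\label{glue}
Let $k+2j+2t=7$ and $0\le d\le t$.
Let $K,J,\Gamma$ be elementary forms with $\dim K=k$ and $\dim J=2j$.
Let $(\Delta_i^+,\Delta_i^-)$, $1\le i\le t$, be pairs of blocks of which
exactly the first $d$ are cyclic.
Suppose that $T_\pm$ are even hyperbolic lattices of total rank 15 with
discriminant forms
\begin{equation}\label{forms}
D_+=K\oplus\Gamma\oplus\bigoplus_i\Delta_i^+,\qquad
D_-=J\oplus(-\Gamma)\oplus\bigoplus_i\Delta_i^-.
\end{equation}
Then they are the lattices $T_\pm$ of a curve on a cubic with
$\R B\approx\R P^2\#(3-d)T^2$.
For this curve $P_\pm$ is spanned by $\pm\Gamma$ and the marked elements, and
$\disc L^{c_\pm}$ is obtained from $D_\pm$ by replacing each cyclic block
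$\Delta(m)$ with $\Delta(m-1)$.
\end{lemma}

\begin{proof}
\emph{The lattice.}
Glue $T_+$ to $T_-$ along $\Gamma$ and the marked elements.
The result $T$ has signature $(2,13)$ and carries the involution $c$ equal to
$\pm1$ on $T_\pm$.
The form $\disc T$ is the sum of $K$, $J$ and $t$ elementary forms of
dimension 2.
For $i\le d$, the involution $c$ fixes the marked element $v_i$ of the $i$th
of these and exchanges its other two nonzero elements.
It is trivial on all other summands.
So $c$ acts on $\disc T$ as the product of the reflections
$\xi\mapsto\xi+2b(\xi,v_i)v_i$ in $d$ independent orthogonal elements with
$q(v_i)=1$.
Take $S=\la2\ra\oplus\la-2\ra^6$ with the involution \eqref{theta}.
Its action on $-\disc S$ has the same description, with
$v_i'=\frac12(e_{2i-1}-e_{2i})$.

Both $\disc T$ and $-\disc S$ are elementary of dimension 7 and Brown
invariant 5.
In such a form the elements with integral $q$ make up an even summand of
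dimension 6.
By (L2) it has Brown invariant 4 and complement $\la\frac12\ra$.
Witt's extension theorem, applied to the even summands, gives an isometry
$\disc T\to-\disc S$ with $v_i\mapsto v_i'$.
Gluing $S$ to $T$ along it yields an even unimodular lattice $L$ of signature
$(3,19)$, with commuting involutions $\tau=1\oplus(-1)$ and
$c_+=\theta\oplus c$.

\emph{The surface.}
Choose generic $\omega_\pm\in T_\pm\otimes\R$ with
$\omega_+^2=\omega_-^2>0$, and put $\omega=\omega_++i\omega_-$.
Then $L\cap\omega^\perp=S$.
The vector $h_0=3e_0-e_1-\dots-e_6$ has square 6.
It satisfies $h_0\cdot x\equiv x^2\pmod4$ on $S$, so it is orthogonal to no
$(-2)$-vector of $S$.
By (K2), $\omega$ is the period of a K3 surface $Y$ on which $h_0$ is ample.
Now $\tau$ sends $(\omega,h_0)$ to $(-\omega,h_0)$, and $c_+$ sends it to
$(\bar\omega,-h_0)$.
Apply (K2) to $Y$ and to its complex conjugate.
It shows that $\tau$ and $c_+$ are induced by commuting involutions of $Y$,
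the first non-symplectic and the second antiholomorphic.

By (K1), the fixed set of $\tau$ is a single curve $X$ of genus 4, so
$X^2=6$.
This curve is ample.
Otherwise it would miss some $(-2)$-curve.
That curve would be $\tau$-invariant, its class being in $S$, and so it would
contain a fixed point.
The class $-K_B$ of $B=Y/\tau$ pulls back to $X$.
Hence $B$ is a del Pezzo surface of degree 3, and the branch curve $A$ lies
in $|-2K_B|$.

The real structure $c_+$ descends to $B$.
The anticanonical embedding makes $B$ a real cubic and $A$ its section by a
real quadric $g=0$.
Choose the sign of $g$ to agree with $c_+$, and perturb $g$ slightly if the
quadric is singular.
By the Lefschetz formula $\chi(\R B)=2+\operatorname{tr}\theta=2d-5$, which
identifies $\R B$.
Finally, in Lemma \ref{read}(a) the summands $\Delta(-1)$ of
$\disc S^\theta$ are glued to the cyclic blocks along the marked elements.
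This gives $\disc L^{c_\pm}$.
\end{proof}

\section{Proof of Theorem 1}
Denote the components of $\R B$ by $\Pi\approx\R P^2$ and
$\Sigma\approx S^2$.

\subsection{Restrictions}
Choose three generic points of $\R B$, at least one of them on $\Sigma$.
The plane through them cuts out a nonsingular cubic curve.
This curve has at most two components, so it consists of a one-sided curve in
$\Pi$ and a circle in $\Sigma$.
The first crosses every oval in $\Pi$ that surrounds a chosen point.
The second crosses every oval in $\Sigma$ that separates two chosen points.
By B\'ezout's theorem at most three ovals are crossed.

Take two of the points on $\Pi$.
We see that $\Pi$ carries $\la\alpha\ra$, $\la\alpha\sqcup1\la\beta\ra\ra$ or
$\la1\la1\la1\ra\ra\ra$.
If three ovals of $\Pi$ can be crossed, then $\Sigma$ has no ovals, because
the third point can be placed so that the plane crosses any given one.
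Next take two or three of the points on $\Sigma$.
We see that $\Sigma$ carries $\la\beta\ra$ or $\la1\sqcup1\la1\ra\ra$, and in
the latter case $\Pi$ has no ovals.
Also, if $\Pi$ carries $\la1\la1\ra\ra$, then $\Sigma$ has at most one oval.
As $s\le5$, it remains to exclude
$$\la\alpha\sqcup1\la\beta\ra\ra_{\R P^2}\sqcup\la\emptyset\ra_{S^2},\qquad
(\alpha,\beta)=(2,2),\ (1,3),\ (1,2).$$

Choose the sign of $g$ so that $\Sigma\subset B_+$.
The form $D=\disc L_{c_+}$ has dimension $a_+$ and Brown invariant $r_+-2$.
Let $l_1,l_2,l_3$ be the coplanar real lines of (R1).
They are independent in $H_2(\C B;\Z/2)$, since each of them meets a complex
line that misses the other two.
For $i=1,2$ let $X_i\subset Y$ be the preimage of a generic real conic in
$|-K_B-l_i|$.
The real part of a conic is zero in $H_1(\R B;\Z/2)$, because this group
injects into $H_1(\R P^3;\Z/2)$.
By Lemma \ref{memb}, $\frac12X_i\in L_{c_+}^*$.
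We have
$$X_i^2=0,\qquad X_1\cdot X_2=h\cdot X_i=4,\qquad h^2=6.$$
Since $S$ is primitive in $L$, the classes $\frac12X_1,\frac12X_2$ span an
isotropic subgroup $I\subset D$ of order 4.
The form $I^\perp/I$ has dimension $a_+-4$ and Brown invariant $r_+-2$.

Suppose first that $B_+$ is non-orientable.
Then $Y_+$ consists of a surface of genus $\alpha+1$ and $\beta+2$ spheres.
So $a_+=8-\alpha-\beta$ and $r_+=12+\beta-\alpha$.
We get a form of dimension $4-\alpha-\beta$ with Brown invariant
$2+\beta-\alpha$.

Suppose now that $B_+$ is orientable.
Then $Y_+$ consists of a surface of genus $\beta$ and $\alpha+2$ spheres.
So $a_+=9-\alpha-\beta$ and $r_+=13+\alpha-\beta$.
By Lemma \ref{orient}, $\frac12h$ spans a summand $\la-\frac12\ra$ of
$I^\perp/I$.
Its complement has dimension $4-\alpha-\beta$ and Brown invariant
$4+\alpha-\beta$.

Forms of dimension 0 and 1 have Brown invariant $0$ and $\pm1$ respectively.
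In both cases this rules out all three pairs.

\subsection{Constructions}\label{con1}
It is enough to make the real parts nonsingular and transversal.
A small perturbation then does the same for the complex parts.

Let $g=x^2+y^2+z^2-1$, and let a cubic polynomial $u$ cut a nonsingular curve
on the sphere $g=0$.
Let a plane $p=0$ meet the sphere in a circle $H$ disjoint from this curve.
The circle divides the sphere into two caps, and the plane into a disk and a
M\"obius band.
For small $\epsilon$, the cubic $pg+\epsilon u=0$ joins one cap to the disk,
forming $\Sigma$, and the other cap to the M\"obius band, forming $\Pi$.
The sign of $\epsilon$ decides which cap goes where.
The quadric $g=0$ cuts the original curve on this cubic.

Three parallel circles, with $H$ parallel to them, give the types d, e and f.

In cylindrical coordinates,
$x^3-3xy^2-x^2-y^2=\varrho^2(\varrho\cos3\phi-1)$.
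On the sphere this function is negative except at five nondegenerate maxima:
the poles and three points of the equator.
Add a small cubic polynomial with prescribed signs at these points.
This creates small ovals around any chosen subset of them.
A level circle $H$ of a generic linear function divides these ovals in any
desired proportion, which gives the types c.
A circle $H$ inside one of the ovals gives the types b, and the type a with
$\alpha=0$.

Finally, on one of these cubics take a plane $p'=0$ close to a plane parallel
to $p=0$ that cuts the cap belonging to $\Pi$.
Its section is a nonsingular cubic curve with two components, both in $\Pi$.
Choose two lines $m_1=0$ and $m_2=0$ in this plane, close to an inflectional
tangent.
They can be made to miss the oval and to cross the one-sided component at
$2\alpha$ points in all, for $\alpha=1,2,3$.
Let $m_1m_2>0$ on the oval.
For small $\eta>0$, the region $(p')^2\le\eta m_1m_2$ of $\R B$ consists of an
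annulus along the oval and $\alpha$ disks along the one-sided component.
Its boundary gives the remaining types a. \qed

\section{Proof of Theorems 2--5}
Let $\R B\approx\R P^2\#nT^2$ and $d=3-n$.
A definite quadric gives the empty arrangement, so we consider only nonempty
ones.

\subsection{Restrictions}\label{res}
\emph{Non-standard arrangements.}
The components of $Y_\pm$ correspond to those of $B_\pm$, and spheres
correspond to disks.
Suppose the arrangement is not standard.
By (K1) we may assume that $Y_-$ consists of two tori and $\delta_-=0$.
Then $B_-$ has two components, each an annulus or a M\"obius band.
For $x\in L_{c_+}$ the number $x\cdot\tau x=-x\cdot c_-x$ is even.
So $B_+$ is orientable by Lemma \ref{orient}.
As $\chi(B_+)=1-2n$ is odd, $s$ is odd.
Thus $s=3$ and $B_-=S^2_2\sqcup\R P^2_1$.

Since $\chi(B_+)\ne0$, (K1) allows $B_+$ only one non-disk component.
Since $\R B$ is connected, disks cannot cap the M\"obius band or both ends of
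the annulus.
Hence $B_+$ is $1\sqcup nT^2_2$ or $(n-1)T^2_3$.

In the second case, suppose that the union of $B_+$ and the annulus is
orientable.
Every real line of $B$ is one-sided in $\R B$, so it meets the M\"obius band.
It then misses the annulus, because the set $g\le0$ on a line is connected.
By (R1) the real lines generate $H_1(\R B;\Z/2)$, so the core of the annulus
is null-homologous.
But the core does not separate $\R B$, a contradiction.
So every non-standard arrangement is special.

A standard arrangement has an admissible code, since $s\le5$.
It remains to exclude the 23 exceptions.

\smallskip
\emph{The case $n=3$, $\gamma=1$.}
Here $T_\pm=L^{c_\pm}$, $k+2j=7$ and $\rho=4-\alpha-\beta$.
Lemma \ref{read}(d) gives $a_+=k+\rho$ and $a_-=2j+\rho$.
Since $2^7|P|^2=2^{a_++a_-}$, we have $\dim P=\rho$.
By Lemma \ref{read}(b), the form $\Gamma=P_+$ is nondegenerate. Therefore
$$\disc T_+=K\oplus\Gamma,\qquad\disc T_-=J\oplus(-\Gamma),\qquad
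\disc T=K\oplus J,$$
with $\dim K=k$ and $\dim J=2j$.
By Lemma \ref{read}(c), $J$ is even exactly when $F$ is orientable.
Milgram's formula for $T$ and for $T_-$ reads
\begin{equation}\label{cong}
\Br K+\Br J\equiv5,\qquad \alpha-\beta+\Br\Gamma\equiv\Br J+2j+2.
\end{equation}
The first congruence restricts $J$ only for $k=1$, when it forces
$\Br J\in\{4,6\}$.
By (L2), the set $R$ of possible values of $\Br J+2j+2$ is as follows.
$$\begin{array}{c|c|c|c|c|c|c|c}
F&S^2&T^2&2T^2&3T^2&2\R P^2&4\R P^2&6\R P^2\\ \hline
R&2&0,4&2,6&4&2,4,6&0,2,4,6&4,6
\end{array}$$
If $\alpha+\beta=4$, then $\Gamma=0$, so $\alpha-\beta\in R$.
If $\alpha+\beta=3$, then $\Br\Gamma=\pm1$, so one of $\alpha-\beta\pm1$ lies
in $R$.
The codes that fail this test are precisely the exceptions of Theorem 3 other
than $(1,1)$ and $(4,0)$ for $F=3T^2$.

For $F=3T^2$ and $(\alpha,\beta)=(1,1)$, the form $\Gamma$ has dimension 2
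and Brown invariant 4, so it is even.
Then $(r_-,a_-,\delta_-)=(10,8,0)$ and $Y_-$ consists of two tori.
This is impossible for a standard arrangement.

\smallskip
\emph{The codes $\la4\sqcup nT^2_1,\R P^2_5\ra$ for $n=2,3$.}
Here $d\le1$, $r_-=a_-=6$ and $a_+=1+2d$, so $|P|=2^d$.
If $d=1$, then $c_+$ acts nontrivially on $\disc T$, and so
$2T^*\not\subset T_+\oplus T_-$.
For both values of $d$ we conclude that $T=T_++T_-+2T^*$.

Since $r_-=a_-$, all products in $L^{c_-}$ are even.
So $T_-=M(2)$ for an integral lattice $M$ of signature $d-4$ and determinant
$\pm2^d$.
By Milgram's formula $M$ is not even.
Hence some $y\in T_-$ has $y^2\equiv2\pmod4$.
Its products with $T_+$, $T_-$ and $2T^*$ are even, so $\frac12y$ represents
an element of $P_-^\perp$.
On this element $q$ is not integral, contrary to Lemma \ref{read}(c).

\subsection{Constructions}
Fix an admissible code that is not an exception.
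Put $\rho=5-\alpha-\beta-\gamma$ and $t=d+\gamma-1$, so that $k+2j+2t=7$.
We shall choose forms \eqref{forms} such that $\dim\Gamma=\rho$, the form $J$
is even exactly when $F$ is orientable, and $\Gamma$ is odd if $\rho>k$.
The groups $D_+$ and $D_-$ need $\ell_+=7-2j+\rho-d$ and
$\ell_-=7-k+\rho-d$ generators.
We want hyperbolic lattices $T_\pm$ with these discriminant forms and with
ranks
$$N_+=\ell_++2\alpha,\qquad N_-=\ell_-+2\beta.$$
Note that $N_++N_-=15$.

\smallskip
\emph{Such lattices give the required arrangement.}
Take the curve of Lemma \ref{glue}.
By Lemma \ref{read}(a) it has
$$a_+=7-2j+\rho,\quad a_-=7-k+\rho,\quad r_+=a_++2\alpha,\quad
r_-=a_-+2\beta.$$
The form $K$ is odd, having odd dimension, so $\delta_+=1$.
If $a_-\ge8$, then $\Gamma$ is odd and $\delta_-=1$.
By (K1), neither of $Y_\pm$ is empty or a pair of tori.
Hence $\R A\ne\emptyset$ and the arrangement is standard.
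The bilinear form on $P_+$ has rank $\dim\Gamma$, and $P_-^\perp$ is spanned
by $J$ and the marked elements.
So Lemma \ref{read}(b)--(d) returns the prescribed $s$, $\alpha$, $\beta$,
$F$ and $G$.

\smallskip
\emph{Choice of the forms.}
We must satisfy Milgram's formula
\begin{equation}\label{mil}
\Br D_\pm\equiv2-N_\pm.
\end{equation}

Let $t>0$.
Take any $K$, any $J$ of the required parity, and an odd $\Gamma$ if
$\rho>0$.
Let the first pair of blocks be $(\Delta(m),\Delta(m'))$.
Let the other cyclic pairs be arbitrary, and the other elementary pairs be
$(\Delta_*,\Delta_*)$.
Then \eqref{mil} holds modulo 2.
Changing $m$ and $m'$ by even numbers makes it hold modulo 8.

Let $t=0$, that is, $n=3$ and $\gamma=1$.
Now \eqref{mil} is equivalent to \eqref{cong}.
For $\rho\le1$ it is solvable because the code passes the test of
Section \ref{res}.
For $\rho\ge2$ it is solvable because $\Br\Gamma$ can be any residue of the
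parity of $\rho$.
If $\rho>0$, we take $\Gamma$ odd, which is possible unless $\rho=2$ and
$R=\{\alpha-\beta+4\}$.
Apart from the excluded code with $F=3T^2$ and $(\alpha,\beta)=(1,1)$, this
happens only for $F=S^2$ and $(\alpha,\beta)=(0,2)$.
There $k=7$, so an even $\Gamma$ is allowed.

\smallskip
\emph{Existence of the lattices.}
By (L3), $T_+$ always exists, since $K$ is odd.
So does $T_-$, unless $\beta=0$ and $D_-$ has no orthogonal summand of
order 2.
With our choices, this requires that $F$ be orientable, that $\rho=0$, and
that no block be $\Delta_*$.
Two cases remain.

If $(\alpha,\beta,\gamma)=(4,0,1)$, the exceptions leave only $j=1$, or $j=0$
with $d\ge1$.
Take $T_-=U(2)\oplus\la-4\ra^d$ or $T_-=\la4\ra\oplus\la-4\ra^{d-1}$
respectively, and keep $T_+$.
These lattices have rank $N_-$ and discriminant forms of the shape
\eqref{forms} with $J$ even.

If $(\alpha,\beta,\gamma)=(3,0,2)$ and $n=3$, then $t=1$ and $N_-=2j+2$.
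For $j=1$, \eqref{mil} forces $m'=\pm2$, so $\Delta(m')$ is odd and (L3)
applies after all.
For $j=0,2$ use the pair $(\Delta_*,\Delta_*)$ instead, with
$\Br J\equiv-2j$ and $\Br K\equiv5+2j$.
Such $J$ and $K$ exist, \eqref{mil} holds, and (L3) applies.

\smallskip
\emph{The special arrangements.}
Use the same scheme with
$$\gamma=1\text{ or }2,\qquad\alpha=2-\gamma,\qquad\beta=k=1,\qquad
j=n+1-\gamma\ge0,\qquad\rho=2,$$
but take both $J$ and $\Gamma$ even. Here $N_-=10-d$.
If $t=0$, let $\Br J=\Br\Gamma=4$ and $K=\la\frac12\ra$.
If $t>0$, let $\Br J=\Br\Gamma=0$, use only the blocks $\Delta(1)$ and
$\Delta(0)$ in $D_-$, and adjust the first block of $D_+$ as before.
Then \eqref{mil} holds, and both lattices exist by (L3).

The curve of Lemma \ref{glue} has $(r_-,a_-,\delta_-)=(10,8,0)$.
So $Y_-$ consists of two tori, and by Section \ref{res} the arrangement is
special.
By (K1), $B_+$ has $\alpha+1$ components.
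Hence $\gamma=1$ gives the first special arrangement and $\gamma=2$ gives the
second. \qed

\end{document}
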